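\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the fidelity bounds for quantum hypothesis testing:\\
a proof by two identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kargin bounded the error of the best test between two quantum states in
terms of their fidelity $F$, and showed that separable measurements suffice
for the upper bound. This note proves these results, for all states and
every sample size $N$, from two algebraic identities. The first produces a
non-negative quadratic whose discriminant gives the lower bound. The second
exhibits a separable test with error exactly $F^{N}/2$. No trace norm,
purification, operator monotonicity or large deviation estimate is needed.
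A pair of non-commuting qubit states serves as an illustration.
\end{abstract}

\section{Introduction}

When Max Born first gave the wave function a statistical meaning, the rule
that probability is the \emph{square} of the amplitude appeared only in a
footnote added in proof.\footnote{See Born (1926).} A statistician can read
that footnote as advice: in a quantum problem, try the square root of the
likelihood ratio. This note applies the advice to hypothesis testing.

How reliably can $N$ copies of a system tell us whether its state is
$\rho_0$ or $\rho_1$? The main theorem of Kargin (2005, Theorem 4.4 in the
numbering of the 2003 preprint) places the least average error between
$\frac12(1-\sqrt{1-F^{2N}})$ and $\frac12F^N$, where $F$ is the fidelity of
the states. If a state is pure, the upper bound improves to
$\frac12F^{2N}$. His Theorems 5.2 and 5.3 add that the rates in both upper
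bounds can be reached by measuring each copy separately.

Kargin combined the Holevo--Helstrom formula for the optimal error with the
inequalities of Fuchs and van de Graaf (1999), which rest on the variational
description of fidelity by Fuchs and Caves (1995). Later, Audenaert et al.\
(2007) and Nussbaum and Szko{\l}a (2009) found the exact rate for joint
measurements; Cheng and Liu (2026) give a recent refinement.

The shortest earlier route to Kargin's results that I know consists of three
separate arguments. The first two are in Audenaert (2014). For the lower
bound, he factors a difference of states, applies the triangle and
Cauchy--Schwarz inequalities for matrix norms, and optimizes over unitary
matrices. For the upper bound, he uses the inequality of Powers and
St{\o}rmer (1970), with Ozawa's proof by operator monotonicity. Both are
estimates of a trace norm, so one still needs the Holevo--Helstrom formula
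and the multiplicativity of fidelity. The third argument handles separable
measurements. It constructs the Fuchs--Caves operator and bounds the error of
the associated likelihood ratio test; see Cheng et al.\ (2024, Appendix G).

Here I show that the operator of the third argument does all the work, so
that the tools of the first two can be dropped. Each bound comes from
multiplying out one expression. The only estimate that involves matrices is
$\tr AB\geq0$ for $A,B\geq0$.

The ingredients have precedents. The operator is due to Fuchs and Caves, and
Fujiwara and Yamagata (2020) study it as a square-root likelihood ratio. The
quadratic used for the lower bound is a compressed form of the
Cauchy--Schwarz steps of Fuchs, Caves and van de Graaf. Related arguments
appear in Rey-Bellet (2026, Section 6.5) and Lee and Lami (2026). The test
used for the upper bound is a quantum version of the $\alpha$-likelihood
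decoder at $\alpha=1/2$; see Liu, Cuff and Verd\'{u} (2017). I have not seen
its exact error formula in the quantum literature. The contribution is this
formula and the resulting short proof. The bounds themselves are not new.

Section 2 sets up the problem, and Section 3 shows the idea of the test in
the classical case. Section 4 contains the whole proof of the main theorem.
Section 5 reads off the results for separable measurements, Section 6 works
an example, and Section 7 concludes.

\section{Quantum Hypothesis Testing}

A state is a non-negative $d\times d$ matrix of trace one. It is pure if its
rank is one. Under hypothesis $i\in\{0,1\}$, a sample of $N$ copies is in the
state $\sigma_i=\rho_i^{\otimes N}$, and the hypotheses are equally likely.

A joint measurement followed by a decision, randomized or not, is described
by a matrix $T$ with $0\leq T\leq I$. We call $T$ a \emph{test}. It accepts
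$\rho_0$ with probability $\tr\sigma_iT$ under hypothesis $i$, so its average
error is
\begin{equation}
R(T)=\tfrac12\left[\tr\sigma_0(I-T)+\tr\sigma_1T\right].
\end{equation}
Let $R_N$ be the minimum of $R(T)$ over all tests. A test is \emph{separable}
if it applies one fixed measurement to each copy and decides from the list of
outcomes.

The \emph{fidelity} of the two states is
\begin{equation}
F=\tr G,\qquad\text{where}\quad
G=\bigl(\rho_0^{1/2}\rho_1\rho_0^{1/2}\bigr)^{1/2}.
\end{equation}
Exchanging the states changes neither $R_N$ nor $F$. For $F$, this is because
$Y^*Y$ and $YY^*$ have the same eigenvalues when
$Y=\rho_1^{1/2}\rho_0^{1/2}$.

\section{The Classical Bhattacharyya Bound}

Suppose that $N$ observations are drawn independently from either $(p_i)$ or
$(q_i)$, and let $p(x)$ and $q(x)$ be the probabilities of the sample $x$.
Choose between the hypotheses at random, with odds
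$\sqrt{p(x)}:\sqrt{q(x)}$. Summing over the samples that can occur, we find
that the average error is
\begin{equation}
\frac12\sum_x\frac{p(x)\sqrt{q(x)}+q(x)\sqrt{p(x)}}{\sqrt{p(x)}+\sqrt{q(x)}}
=\frac12\sum_x\sqrt{p(x)q(x)}
=\frac12\Bigl(\sum_i\sqrt{p_iq_i}\Bigr)^N.  \label{classical}
\end{equation}
Thus the Bhattacharyya bound (see Kailath, 1967) is the exact error of a
particular rule. The maximum likelihood rule does at least as well, since it
minimizes the contribution of each $x$.

The randomized rule accepts the first hypothesis with probability $1/(1+L)$,
where $L=\sqrt{q/p}$. What should $L$ be when the hypotheses are matrices?

\section{Joint Measurements}

\subsection{Generalities}

Let $P$ be the projector on the range of $\rho_0$. Take $\rho_0^{-1/2}$ to be
the inverse square root on this range and zero on its orthogonal complement.
The Fuchs--Caves operator is
\begin{equation}
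M=\rho_0^{-1/2}G\rho_0^{-1/2}\geq0.
\end{equation}
For the sample, put $L=M^{\otimes N}$ and $\Pi=P^{\otimes N}$.

\begin{proposition}
\label{basic}
$\tr\sigma_0L=F^N$ and $L\sigma_0L=\Pi\sigma_1\Pi$.
\end{proposition}

\textbf{Proof:} We have $\rho_0^{-1/2}\rho_0\rho_0^{-1/2}=P$. Also $GP=G$,
because $G^2$, and hence $G$, vanishes on the kernel of $\rho_0$. Therefore
\begin{equation}
\tr\rho_0M=\tr G=F,\qquad
M\rho_0M=\rho_0^{-1/2}G^2\rho_0^{-1/2}=P\rho_1P.  \label{onecopy}
\end{equation}
Now take tensor powers. QED.

\subsection{Special Case}

Let $\rho_0=P=|\psi_0\rangle\langle\psi_0|$ be pure. Then
$G^2=\langle\psi_0|\rho_1|\psi_0\rangle P$, so
$F^2=\langle\psi_0|\rho_1|\psi_0\rangle$. As in Kargin's paper, we use the
test $\Pi$. It never rejects $\rho_0$ wrongly, and so
\begin{equation}
R(\Pi)=\tfrac12\tr\sigma_1\Pi=\tfrac12F^{2N}.  \label{pure}
\end{equation}

\subsection{Bounds}

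\begin{theorem}[Kargin]
\label{main}
For all states $\rho_0,\rho_1$ and all $N\geq1$,
\begin{equation}
\tfrac12\Bigl(1-\sqrt{1-F^{2N}}\Bigr)\leq R_N\leq\tfrac12F^N.
\label{bounds}
\end{equation}
With the convention $\log0=-\infty$,
\begin{equation}
2\log F\leq\liminf_{N\to\infty}\frac{\log R_N}{N}
\leq\limsup_{N\to\infty}\frac{\log R_N}{N}\leq\log F.  \label{rates}
\end{equation}
If $\rho_0=|\psi_0\rangle\langle\psi_0|$, then
$R_N\leq\frac12F^{2N}=\frac12\langle\psi_0|\rho_1|\psi_0\rangle^N$ and
$\frac1N\log R_N\to2\log F$.
\end{theorem}

\textbf{Proof:} \emph{Lower bound.} Fix a test $T$ and write $R=R(T)$. We
claim that
\begin{equation}
F^{2N}\leq4R(1-R).  \label{disc}
\end{equation}
Both sides are continuous in $\rho_0$, so we may assume that $\rho_0$ is
invertible. Then $L\sigma_0L=\sigma_1$. With $X=L\sigma_0+\sigma_0L$, we have
for every real $t$
\begin{align}
0&\leq\tr\bigl[T(tI-L)\sigma_0(tI-L)\bigr]
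 +\tr\bigl[(I-T)(I-tL)\sigma_0(I-tL)\bigr]\notag\\
&=\tr\bigl[T(t^2\sigma_0-tX+\sigma_1)\bigr]
 +\tr\bigl[(I-T)(\sigma_0-tX+t^2\sigma_1)\bigr]\notag\\
&=2\bigl[(1-R)\,t^2-F^Nt+R\bigr].  \label{first}
\end{align}
The discriminant cannot be positive, which is (\ref{disc}). Rewritten as
$(1-2R)^2\leq1-F^{2N}$, this gives the lower bound.

\emph{Upper bound.} Let $\rho_0$ be arbitrary again. Put $K=(I+L)^{-1}$ and
$T_*=\Pi K\Pi$, which is a test because $L\geq0$. Since
$\Pi\sigma_0\Pi=\sigma_0$, $\Pi\sigma_1\Pi=L\sigma_0L$ and $I-K=LK$,
\begin{equation}
2R(T_*)=\tr\sigma_0\bigl(LK+L^2K\bigr)=\tr\sigma_0L=F^N.  \label{second}
\end{equation}
This proves (\ref{bounds}).

Finally, (\ref{disc}) implies $R_N\geq\frac14F^{2N}$. Together with
(\ref{second}) this gives (\ref{rates}), and together with (\ref{pure}) it
gives the statement about a pure state.

QED.

\section{Separable Measurements}

What is lost if the copies must be measured one at a time? In the upper
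bounds, nothing: both tests of Section 4 are already separable.

\begin{theorem}
If one of the states is pure, a separable test with two outcomes per copy has
error $\frac12F^{2N}\leq2R_N$. In particular, it has the optimal rate.
\end{theorem}

\textbf{Proof:} By symmetry we may suppose that $\rho_0$ is pure. Measure
$\{P,I-P\}$ on each copy, and accept $\rho_0$ if every outcome is $P$. This is
the test $\Pi$. Apply (\ref{pure}) and $R_N\geq\frac14F^{2N}$. QED.

\medskip

Now let the states be arbitrary. Since $M=PMP$, there is an orthonormal basis
$e_1,\dots,e_d$ with $Me_i=m_ie_i$ in which $e_1,\dots,e_r$ span the range of
$\rho_0$. The basis does not depend on $N$.

\begin{theorem}
\label{separable}
Measure each copy in this basis, with outcomes $i_1,\dots,i_N$. If some
outcome exceeds $r$, accept $\rho_1$. Otherwise accept $\rho_0$ with
probability $1/(1+m_{i_1}\cdots m_{i_N})$. The average error of this test is
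exactly $\frac12F^N$.
\end{theorem}

\textbf{Proof:} The matrix $T_*$ is diagonal in the basis
$e_{i_1}\otimes\dots\otimes e_{i_N}$, and its diagonal entries are the stated
probabilities of accepting $\rho_0$. Apply (\ref{second}). QED.

\medskip

Randomization is only a convenience, because maximum likelihood on the same
outcomes does no worse. Kargin states his Theorem 5.3 for a
\emph{fidelity-optimal} measurement, one whose outcome distributions minimize
$\sum_i\sqrt{p_iq_i}$. That form follows too. In our basis, (\ref{onecopy})
gives $q_i=m_i^2p_i$ for $i\leq r$, while $p_i=0$ for $i>r$. Hence
$\sum_i\sqrt{p_iq_i}=\tr\rho_0M=F$. For a fidelity-optimal measurement the
sum is therefore at most $F$, and by (\ref{classical}) the error is at most
$\frac12F^N$.

\section{Illustration}

For $0<c<2$, the qubit states
\begin{equation}
\rho_0=\frac15\begin{pmatrix}4&c\\c&1\end{pmatrix},\qquad
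\rho_1=\frac15\begin{pmatrix}1&c\\c&4\end{pmatrix}
\end{equation}
are invertible and do not commute. The matrix $D=\mathrm{diag}(1/2,2)$
satisfies $D\rho_0D=\rho_1$. It follows that $\rho_0^{1/2}D\rho_0^{1/2}$ is
the non-negative square root of $G^2$. Thus $M=D$ and $F=\tr\rho_0D=4/5$.

The test of Theorem \ref{separable} measures each copy in the standard basis.
If the second outcome occurs $k$ times, it accepts $\rho_0$ with probability
$1/(1+2^{2k-N})$. Its error is $\frac12(4/5)^N$, which is below $5\%$ for
$N=11$. By (\ref{disc}), no joint test reaches $5\%$ with fewer than four
copies.

For $N=1$ both bounds can be checked by hand. The randomized test errs with
probability $\frac45\cdot\frac13+\frac15\cdot\frac23=\frac25$, which is the
upper bound in (\ref{bounds}). Accepting $\rho_0$ exactly when the first
outcome occurs gives error $\frac15$, which is the lower bound.

\section{Conclusion}

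Kargin's bounds for joint and separable measurements reduce to identities
(\ref{first}) and (\ref{second}). The proof never identifies the optimal test
and uses nothing about fidelity beyond its definition. It also applies to
independent copies that are not identical: $L$ becomes the tensor product of
the individual operators $M$, and $F^N$ in (\ref{bounds}) becomes the product
of the individual fidelities.

The method does not give the exact rate for two mixed states, which is
governed by $\min_{0\leq s\leq1}\tr\rho_0^s\rho_1^{1-s}$. It would be
interesting to know whether that theorem has an equally short proof.

\end{document}
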